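\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\tau}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Martingale transforms and determinants]{Non-commutative martingale transforms and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Randrianantoanina's theorem that non-commutative martingale transforms are of weak type $(1,1)$. It rests on one observation: for positive $x$ and self-adjoint $y$, the function
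$$\log|\det(\one+x+iy)|+2\log\det(\one+x)$$
is concave in the directions in which a martingale and its transform move. Cuculescu's projections and the decompositions of Doob and Gundy are not used. As an application of the method, we show that the theorem holds in full generality with the constant $12/\log 5<7.5$.
\end{abstract}

\maketitle

\section{Introduction}

Burkholder \cite{Bu1} proved that classical martingale transforms are of weak type $(1,1)$, and later found that the best constant is $2$ \cite{Bu2}. For martingales in a semi-finite von Neumann algebra, the $L^p$-theory for $1<p<\infty$ is due to Pisier and Xu \cite{PX}. The weak type $(1,1)$ inequality, which they asked about, was established by Randrianantoanina \cite{R}. It implies the $L^p$-inequalities for transforms with constants of optimal order.

The proof in \cite{R} compresses a positive martingale by the projections of Cuculescu \cite{Cuc}, applies Doob's decomposition to the resulting supermartingale, and estimates both parts in $L^2$. Parcet and Randrianantoanina \cite{PR} obtained a simpler proof from their non-commutative Gundy decomposition. The inequality was extended to differentially subordinate martingales by Os\k{e}kowski \cite{Os} and by Jiao, Os\k{e}kowski and Wu \cite{JOW}, and a further proof, based on another decomposition of Gundy type, appears in \cite{JRWZ}. All the proofs known to us construct a substitute for a stopping time, estimate the stopped martingale, and then control the terms created by stopping.

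In this paper we prove the theorem (Theorem~\ref{main} below) without stopping the martingale. The idea can be seen on scalars. For $x\geq0$ and real $y$, let
$$U(x,y)=\log|1+x+iy|+2\log(1+x).$$
In a direction $(1,\xi)$ with $-1\leq\xi\leq1$, the second derivative of the first term is at most $2/(1+x)^2$, and that of the second term is $-2/(1+x)^2$. So $U$ is concave in these directions, and its mean decreases along a positive martingale and its transform. Since $U(x,y)\geq\frac12\log(1+y^2)$, the weak type inequality follows from Chebyshev's inequality. For this particular $U$, the same computation works for operators once a trace is placed in front of each logarithm.

Proving martingale inequalities by means of a function with such concavity is Burkholder's method \cite{Bu3}. The logarithmic determinant and the formula for its derivative come from Fuglede and Kadison \cite{FuK}. The use of the Hessian of $-\log\det$ as a local norm is familiar from the theory of barrier functions \cite{NN}. Working with $x+iy$ for positive $x$ is the classical device behind Kolmogorov's theorem on conjugate functions; it was carried over to von Neumann algebras in \cite{R0}. Determinants also appear in Matsaev's theorems on Volterra operators (see \cite{GK}) and in recent work on the non-commutative Hilbert transform \cite{Lo}. For conjugate functions, analyticity makes the mean of $\log|1+x+iy|$ computable. Martingale transforms have no such analyticity, and the term $2\log(1+x)$ compensates for its absence. We have not found this argument in the literature.

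In Sect.~2 we fix notation and compute two derivatives. Sect.~3 contains the statement and the complete proof of the theorem. Sect.~4, which is not needed for that proof, improves the constant.

\section{Preliminaries}

Throughout, $\M$ is a von Neumann algebra with unit $\one$ and a normal faithful semi-finite trace $\T$. For a $\T$-measurable operator $a$ with generalized singular values $\mu_t(a)$, we write
$$\|a\|_{1,\infty}=\sup_{t>0}t\mu_t(a)=\sup_{\lambda>0}\lambda\,\T\big(\chi_{(\lambda,\infty)}(|a|)\big).$$
We use the standard inequalities $\|a\|_{1,\infty}\leq\|a\|_1$ and
\begin{equation}\label{mu}
\mu_{s+t}(a+b)\leq\mu_s(a)+\mu_t(b),\qquad s,t>0;
\end{equation}
see \cite{FK}. The latter gives $\|\sum_{j=1}^m a_j\|_{1,\infty}\leq m\sum_{j=1}^m\|a_j\|_{1,\infty}$.

Fix an increasing sequence $(\M_n)_{n\geq1}$ of von Neumann subalgebras of $\M$ with trace preserving conditional expectations $\E_n$. A martingale is a sequence $(x_n)_{n\geq 1}$ in $L^1(\M,\T)$ such that $\E_n(x_{n+1})=x_n$. We put $x_0=0$ and $dx_k=x_k-x_{k-1}$. Then
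\begin{equation}\label{orth}
\T(c\,dx_k)=0\qquad\text{for $k\geq2$ and $c\in\M_{k-1}$.}
\end{equation}

Let $\A=L^1(\M,\T)\cap\M$. This is an ideal of $\M$, it is contained in $L^2(\M,\T)$, it is dense in $L^1(\M,\T)$, and it is stable under each $\E_n$. If $a,b\in\M$ are self-adjoint and $a\geq\one$, then
\begin{equation}\label{factor}
(a+ib)^{-1}=a^{-1/2}\,r\,a^{-1/2},\qquad\text{where }\ r=(\one+ia^{-1/2}ba^{-1/2})^{-1}.
\end{equation}
By the spectral theorem, $\|r\|_\infty\leq1$ and $\Re r\geq0$. In particular, $(a+ib)^{-1}$ is a contraction with positive real part.

\begin{definition}
For $w\in\A$ with $\Re w\geq0$, set
$$L(w)=\Re\T\big(\log(\one+w)\big)=\Re\int_0^1\T\big(w(\one+sw)^{-1}\big)\,ds.$$
\end{definition}

The integral may be taken as the definition. For matrices, $L(w)$ is $\log|\det(\one+w)|$. If $w$ is normal, the spectral theorem gives $L(w)=\T(\log|\one+w|)$. Thus, for $x,y\in\A$,
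\begin{equation}\label{values}
L(x)\geq0\ \text{ if }x\geq0,\qquad L(iy)=\tfrac12\T\big(\log(\one+y^2)\big)\ \text{ if }y=y^*.
\end{equation}

\begin{lemma}\label{derivatives}
Let $w,h\in\A$ with $\Re w\geq0$ and $\Re(w+h)\geq0$. For $0\leq t\leq1$, put $f(t)=L(w+th)$, $z=\one+w+th$ and $a=\Re z$. Then
$$f'(t)=\Re\T(z^{-1}h)\qquad\text{and}\qquad f''(t)\leq\|a^{-1/2}ha^{-1/2}\|_2^2.$$
If $w$ and $h$ are self-adjoint, then $f''(t)=-\|a^{-1/2}ha^{-1/2}\|_2^2$.
\end{lemma}

\begin{proof}
Let $w_t=w+th$ and $\rho_t=(\one+sw_t)^{-1}$, which is norm continuous in $(s,t)\in[0,1]^2$. We have
$$w_t\rho_t-w_{t'}\rho_{t'}=(t-t')\rho_th\rho_{t'}\qquad\text{and}\qquad \frac{\partial}{\partial s}(s\rho_t)=\rho_t^2.$$
Since $h\in L^1(\M,\T)$, it follows that
$$f'(t)=\Re\int_0^1\T(\rho_t^2h)\,ds=\Re\T(z^{-1}h).$$
Differentiate again, and use \eqref{factor} with $g=a^{-1/2}ha^{-1/2}$:
$$f''(t)=-\Re\T(z^{-1}hz^{-1}h)=-\Re\T(rgrg).$$
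By the Cauchy--Schwarz inequality, this is at most $\|rg\|_2^2\leq\|g\|_2^2$. In the self-adjoint case $r=\one$ and $g=g^*$, so it equals $-\|g\|_2^2$.
\end{proof}

\section{Main Result}

The following is \cite[Theorem~3.1]{R}, in which $\xi_0=1$. Allowing a scalar $\xi_0$ includes the transforms by arbitrary sequences of signs.

\begin{theorem}\label{main}
Let $(x_n)_{n\geq1}$ be a martingale in $L^1(\M,\T)$. Let $\xi_0$ be a scalar with $|\xi_0|\leq1$, and for each $k\geq2$ let $\xi_{k-1}\in\M_{k-1}$ be a contraction commuting with $\M_k$. Put
$$y_n=\sum_{k=1}^n\xi_{k-1}dx_k.$$
Then, with an absolute constant $C$, we have for all $N\geq1$
\begin{equation}\label{weak}
\|y_N\|_{1,\infty}\leq C\|x_N\|_1.
\end{equation}
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{main}:} For $x,y\in\A$ with $x\geq0$ and $y=y^*$, define
$$U(x,y)=L(x+iy)+2L(x).$$
We proceed in three steps.

\medskip
\noindent Step~1. ({\it Concavity}).

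\begin{lemma}\label{concave}
Let $x,y,d\in\A$ be self-adjoint, with $x\geq0$ and $x+d\geq0$. Let $\xi\in\M$ be a self-adjoint contraction commuting with $x$ and $d$. Then
$$U(x+d,\,y+\xi d)-U(x,y)\leq\Re\T(cd),$$
where $c=(\one+x+iy)^{-1}(\one+i\xi)+2(\one+x)^{-1}$.
\end{lemma}

\begin{proof}
For $0\leq t\leq1$, let
$$\varphi(t)=U(x+td,\,y+t\xi d)=L\big(x+iy+t(\one+i\xi)d\big)+2L(x+td).$$
As $\xi d$ is self-adjoint, Lemma~\ref{derivatives} applies to both terms with the same operator $a=\one+x+td$. Since $\xi$ commutes with $a$ and $\|\one+i\xi\|_\infty^2\leq2$,
$$\varphi''(t)\leq\big\|(\one+i\xi)\,a^{-1/2}da^{-1/2}\big\|_2^2-2\big\|a^{-1/2}da^{-1/2}\big\|_2^2\leq0.$$
Hence $\varphi(1)-\varphi(0)\leq\varphi'(0)=\Re\T(cd)$.
\end{proof}

\noindent Step~2. ({\it Summation along the martingale}).

\begin{lemma}\label{logarithmic}
If $x_N\in\A$ is positive and the $\xi_k$ are self-adjoint, then
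$$\T\big(\log(\one+y_N^2)\big)\leq6\|x_N\|_1.$$
\end{lemma}

\begin{proof}
Put $y_0=0$. For $1\leq k\leq N$, Lemma~\ref{concave} with $(x,y,d,\xi)=(x_{k-1},y_{k-1},dx_k,\xi_{k-1})$ gives
$$U(x_k,y_k)-U(x_{k-1},y_{k-1})\leq\Re\T(c_{k-1}dx_k).$$
For $k\geq2$ we have $c_{k-1}\in\M_{k-1}$, so the right side vanishes by \eqref{orth}. For $k=1$ we have $c_0=(3+i\xi_0)\one$. Summing over $k$ and using $U(0,0)=0$, we get
$$U(x_N,y_N)\leq3\T(x_1)=3\|x_N\|_1.$$
On the other hand, $t\mapsto L(iy_N+tx_N)$ is non-decreasing on $[0,1]$: its derivative is $\T\big(x_N\Re(\one+tx_N+iy_N)^{-1}\big)$, which is non-negative by \eqref{factor}. Together with \eqref{values}, this yields
\[
U(x_N,y_N)\geq L(iy_N)=\tfrac12\T\big(\log(\one+y_N^2)\big).\qedhere
\]
\end{proof}

\noindent Step~3. ({\it Chebyshev's inequality and the general case}). Under the assumptions of Lemma~\ref{logarithmic}, we may apply that lemma to the martingale $(x_n/\lambda)_{n\geq1}$ for any $\lambda>0$:
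$$(\log2)\,\T\big(\chi_{(\lambda,\infty)}(|y_N|)\big)\leq\T\big(\log(\one+\lambda^{-2}y_N^2)\big)\leq6\lambda^{-1}\|x_N\|_1.$$
Thus \eqref{weak} holds in this case with the constant $6/\log2<9$.

The rest is routine. With $\E_0=0$, we have $y_N=Tx_N$, where
$$Tv=\sum_{k=1}^N\xi_{k-1}(\E_k-\E_{k-1})v$$
defines a bounded operator on $L^1(\M,\T)$. The sequences $(\Re\xi_k)$ and $(\Im\xi_k)$ also satisfy the hypotheses of the theorem. Any $v\in\A$ can be written as $v_1-v_2+i(v_3-v_4)$ with positive $v_j\in\A$ and $\sum_j\|v_j\|_1\leq2\|v\|_1$. This splits $Tv$ into eight terms of the kind just treated, and so $\|Tv\|_{1,\infty}\leq C\|v\|_1$ on $\A$, with $C=8\cdot2\cdot9\cdot2$.

Finally, let $x_N\in L^1(\M,\T)$ and $v\in\A$. For $0<s<t$, \eqref{mu} gives
\begin{equation}\label{density}
\mu_t(Tx_N)\leq\frac{C\|v\|_1}{s}+\frac{\|T(x_N-v)\|_1}{t-s}.
\end{equation}
Letting $v\to x_N$ in $L^1(\M,\T)$ and then $s\to t$ proves \eqref{weak}. \qed

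\section{Estimating the constant}

Most of the constant above is due to the splitting into eight terms. With $2\times2$ matrices, that splitting can be avoided altogether. For comparison, the constant recorded in \cite{R} for positive martingales and self-adjoint multipliers is about $36$.

\begin{theorem}\label{constant}
In the setting of Theorem~\ref{main}, if $x_N\in\A$ then
\begin{equation}\label{general}
\T\big(\log(\one+|y_N|^2)\big)\leq6\|x_N\|_1.
\end{equation}
Consequently, \eqref{weak} holds for all martingales in $L^1(\M,\T)$ with $C=12/\log5$.
\end{theorem}

\begin{proof}
We work in $M_2(\M)$, with the trace $\sigma=\T\otimes\operatorname{tr}$ (where $\operatorname{tr}$ is not normalized) and the filtration $(M_2(\M_k))_{k\geq1}$. For $1\leq k\leq N$, put $\alpha_k=\E_k(|x_N^*|)$ and $\beta_k=\E_k(|x_N|)$, and consider the two martingales
$$u_k=\frac12\begin{pmatrix}\alpha_k&x_k\\x_k^*&\beta_k\end{pmatrix},\qquad
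w_k=\begin{pmatrix}\alpha_k&y_k\\-y_k^*&\beta_k\end{pmatrix},$$
with $u_0=w_0=0$. The polar decomposition of $x_N$ shows that $u_N\geq0$, and hence $u_k\geq0$ for all $k$. With $j=\diag(\one,-\one)$, we have
$$\Re w_k=\diag(\alpha_k,\beta_k)=u_k+ju_kj\geq u_k.$$

Fix $k$. For $0\leq t\leq1$, set
$$\varphi(t)=L(w_{k-1}+t\,dw_k)+4L(u_{k-1}+t\,du_k),$$
$$a=\one+\Re(w_{k-1}+t\,dw_k),\qquad b=\one+u_{k-1}+t\,du_k.$$
Then $\one\leq b\leq a$, and $a$ is diagonal with entries in $\M_k$. The entries of $dw_k$ are those of $2du_k$ multiplied by $\one$, $\xi_{k-1}$, $-\xi_{k-1}^*$ and $\one$, which are contractions commuting with $\M_k$. Comparing entries, and then using $\|a^{-1/2}b^{1/2}\|_\infty\leq1$, we obtain
$$\|a^{-1/2}dw_k\,a^{-1/2}\|_2\leq2\|a^{-1/2}du_k\,a^{-1/2}\|_2\leq2\|b^{-1/2}du_k\,b^{-1/2}\|_2.$$
By Lemma~\ref{derivatives}, $\varphi''\leq0$, so $\varphi(1)-\varphi(0)\leq\varphi'(0)$. By the same lemma and \eqref{orth}, $\varphi'(0)=0$ when $k\geq2$. When $k=1$,
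$$\varphi'(0)=\sigma(w_1)+4\sigma(u_1)=6\|x_N\|_1.$$
Summing over $k$ and discarding $4L(u_N)\geq0$ gives $L(w_N)\leq6\|x_N\|_1$.

As in Lemma~\ref{logarithmic}, $L(w_N)\geq L(i\Im w_N)$. Since $(\Im w_N)^2=\diag(y_Ny_N^*,\,y_N^*y_N)$, \eqref{values} shows that
$$L(i\Im w_N)=\T\big(\log(\one+|y_N|^2)\big).$$
This proves \eqref{general}. Applying it to $(2x_n/\lambda)_{n\geq1}$ gives
$$(\log5)\,\T\big(\chi_{(\lambda,\infty)}(|y_N|)\big)\leq12\lambda^{-1}\|x_N\|_1$$
when $x_N\in\A$. The argument in \eqref{density} removes this restriction without changing the constant.
\end{proof}

\begin{remark}
Together with \cite{Bu2}, Theorem~\ref{constant} places the best constant in \eqref{weak} between $2$ and $7.46$. Its exact value is asked for in \cite{R}, and we do not determine it.
\end{remark}

\end{document}
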